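\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\begin{document}

\begin{center}
{\bf\large GENERIC NON-UNIQUENESS OF INFINITE MULTIPLICITY FOR STURM--LIOUVILLE-TYPE OPERATORS WITH SMALL DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Djuri\'c and Buterin showed that, for $a<2\pi/5,$ the two spectra generated by the expression
$-y''(x)+q(x)y(x-a)$ and the conditions $y(0)=y^{(j)}(\pi)=0,$ $j=0,1,$ do not always determine the potential
$q(x).$ The potentials in their examples are very special. We prove that, for $a<\pi/3,$ non-uniqueness is the
rule. For every such $a$ and every $m,$ the square-integrable potentials sharing both spectra with at least $m$
others contain a set that is open and dense in the $W_2^{-1}$-norm. For $a\in[2\pi/7,\pi/3),$ a generic
potential in $L_2$ shares both spectra with infinitely many others. For smaller $a,$ the same holds among the
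potentials vanishing on one fixed interval of length at most $a.$ The bound $\pi/3$ is sharp.

{\it Key words:} Sturm--Liouville operator with delay, inverse spectral problem, iso-bispectral potentials,
Baire category

{\it 2010 Mathematics Subject Classification:} 34A55 34K29
\\

{\large\bf 1. Introduction}
\\

By Borg's theorem \cite{B}, the potential of a Sturm--Liouville equation is determined by the spectra of two
boundary value problems that differ at one endpoint. This remains true for real potentials in $W_2^{-1},$ see
\cite{HM}. A delay in the argument changes the picture.

Let $a\in(0,\pi),$ and let $q(x)\in L_2(a,\pi)$ be complex-valued and extended by zero to $(0,a).$ For
$j=0,1,$ denote by ${\cal L}_j(a,q)$ the boundary value problem
\begin{equation}\label{1}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,\qquad y(0)=y^{(j)}(\pi)=0.
\end{equation}

{\bf Inverse Problem 1.} Recover $q(x)$ from the spectra of ${\cal L}_0(a,q)$ and ${\cal L}_1(a,q).$

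\medskip
Potentials with the same pair of spectra are called {\it iso-bispectral}. A potential $\tilde q\ne q$ that is
iso-bispectral with $q$ will be called a {\it partner} of $q.$

There are no partners for $a\ge\pi/2$ (see \cite{BY}) or for $a\in[2\pi/5,\pi/2)$ (see \cite{BoY}), and the
zero potential has none for any $a$ (see \cite{FY}). Djuri\'c and Buterin constructed one-parameter families of
iso-bispectral potentials for $a\in[\pi/3,2\pi/5)$ in \cite{DB1} and for $a\in(0,\pi/3)$ in \cite{DB3}. The
Neumann condition at zero is treated in \cite{DB2,DB3}, and Dirac operators with small delay in \cite{DVo}.

In the examples of \cite{DB1,DB3}, one part of the potential generates a Hankel-type integral operator, which is
required to have the eigenvalue $1.$ Another part is an arbitrary multiple of an eigenfunction. Moreover, the
potentials in \cite{DB3} vanish outside $(3a/2,3a).$ Such examples form a thin set, so they leave open what
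happens for a typical potential.

We show that, for $a<\pi/3,$ a typical potential has many partners. A property is called {\it generic} in a
Banach space if it holds on a countable intersection of open dense sets. Along with the $L_2$-norm
$\|\cdot\|,$ we use the $W_2^{-1}$-norm
\begin{equation}\label{norm}
\|q\|_{-1}=\Big\|\int_a^x q(t)\,dt\Big\|+\Big|\int_a^\pi q(t)\,dt\Big|.
\end{equation}
Theorem~1 covers the whole range $a\in(0,\pi/3)$ of \cite{DB3}. It says that, for each $m,$ all potentials in
some set that is open and dense in the norm (\ref{norm}) have at least $m$ partners. Theorem~2 says that having
infinitely many partners is generic in $L_2(a,\pi)$ itself for $a\in[2\pi/7,\pi/3).$ For smaller $a,$ it gives
the same conclusion in the subspace of potentials vanishing on $(7a/2,9a/2).$ Both theorems fail for
$a\ge\pi/3.$ We do not prove density in the $L_2$-norm in the whole space for $a<2\pi/7,$ and we do not treat
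the Neumann condition at zero.

From \cite{DB1,DB3} we borrow the idea of adding a large multiple of a Hankel eigenfunction to the potential.
Here the eigenfunction oscillates rapidly, which allows us to place it on top of an arbitrary potential. It then
amplifies small changes made elsewhere, and these cancel the trace that the Hankel kernel leaves in the spectral
data.

In Section~2, we express the characteristic functions through a polynomial map and establish its properties.
Section~3 contains the main results and their proofs.
\\

{\large\bf 2. The sine-type solution. The characteristic functions}
\\

The substitution $t=2x/a,$ together with multiplication of $q$ and $\lambda$ by $a^2/4,$ turns (\ref{1}) into
\begin{equation}\label{2}
-y''(t)+q(t)y(t-2)=\rho^2y(t),\quad 0<t<L:=\frac{2\pi}a.
\end{equation}
We use these variables in all proofs. The inequalities $a<\pi/3$ and $a<2\pi/7$ become $L>6$ and $L>7.$

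Put $X=L_2(2,L)$ and $\langle g,f\rangle=\int_2^L gf.$ Functions in $X$ are extended by zero, and
$$
\Omega_f(x)=\int_{-\infty}^x f(t)\,dt,\qquad U_f(x)=\int_x^\infty f(t)\,dt,\qquad
(f\star h)(x)=\int f(t)h(t+x-1)\,dt.
$$
Let $X_{-1}$ be the completion of $X$ in the norm $\|f\|_{-1}=\|\Omega_f\|+|\Omega_f(L)|.$ Up to equivalence of
norms, it is the dual of $W_2^1(2,L).$ The embedding $X\subset X_{-1}$ is compact.

For $2\le k<L/2,$ put $d_j=t_j-t_{j-1}-2$ and $T_k=\{t\in(2,L)^k:\ d_2>0,\ldots,d_k>0\}.$ For a function $g$
and $t\in T_k,$ let
\begin{equation}\label{Gamma}
\Gamma_k[g](t)=\int_0^{d_2}\!\!\ldots\int_0^{d_k}\Big(g(t_k-k+1-|s|)-g(t_k-t_1-k+3-|s|)\Big)ds_2\ldots ds_k,
\end{equation}
where $|s|=s_2+\ldots+s_k.$ Both arguments of $g$ lie in $[3,L-1],$ and $|\Gamma_k[g]|\le C\|g\|_{L_1}.$ Hence,
for $f_1,\ldots,f_k\in X,$ the relation
\begin{equation}\label{Fk}
\langle g,F_k(f_1,\ldots,f_k)\rangle=\int_{T_k}\Gamma_k[g](t)f_1(t_1)\ldots f_k(t_k)\,dt
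\end{equation}
defines a bounded function $F_k(f_1,\ldots,f_k)$ supported in $[3,L-1].$ Put
$$
F(q)=q+\sum_{2\le k<L/2}F_k(q,\ldots,q).
$$

Let $S(t,\rho)$ be the solution of (\ref{2}) with $S(0,\rho)=0$ and $S'(0,\rho)=1.$ The two spectra consist of
the zeros in $\rho^2$ of the characteristic functions $S(L,\rho)$ and $S'(L,\rho).$

\medskip
{\bf Lemma 1. }{\it The following representation holds:
\begin{equation}\label{rep}
2i\rho\Big(e^{i\rho L}\big(S'(L,\rho)-i\rho S(L,\rho)\big)-1\Big)
=\int_2^L F(q)(x)\big(e^{2i\rho(x-1)}-e^{2i\rho}\big)dx.
\end{equation}
Potentials $q$ and $\tilde q$ are iso-bispectral if and only if $F(q)=F(\tilde q).$}

\medskip
{\it Proof.} By (\ref{2}), the left-hand side equals $2i\rho\int_2^Le^{i\rho t}q(t)S(t-2,\rho)\,dt.$ Iterating
the equation
$$
S(x,\rho)=\frac{\sin\rho x}\rho+\int_2^x\frac{\sin\rho(x-t)}\rho q(t)S(t-2,\rho)\,dt,
$$
we find that its term of degree $k$ in $q$ has the kernel
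$$
e^{i\rho t_k}\big(e^{i\rho(t_1-2)}-e^{-i\rho(t_1-2)}\big)\prod_{j=2}^k\frac{\sin\rho d_j}\rho,\qquad
\mbox{where}\quad\frac{\sin\rho d}\rho=\int_0^de^{i\rho(d-2s)}ds.
$$
With $g(x)=e^{2i\rho(x-1)}-e^{2i\rho},$ this kernel is $g(t_1)$ for $k=1$ and $\Gamma_k[g]$ for $k\ge2.$ This
proves (\ref{rep}).

Taking (\ref{rep}) at $\pm\rho,$ we see that $F(q)$ determines both characteristic functions. The converse
follows from the Riemann--Lebesgue lemma and the uniqueness of the Fourier transform. Finally, the
characteristic functions are entire of order $1/2$ in $\rho^2,$ and their leading asymptotics as
$\rho^2\to-\infty$ do not depend on $q.$ By Hadamard's theorem, they are determined by their zeros.
$\hfill\Box$

\medskip
We need the first two kernels explicitly. Let $G_j$ be the $j$-fold primitive of $g$ taken from the point $2,$
with $G_0=g$ and $G_{-1}=g'.$ Then
\begin{equation}\label{G2}
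\Gamma_2[g]=\big(G_1(t_2-1)-G_1(t_1+1)\big)-\big(G_1(t_2-t_1+1)-G_1(3)\big),
\end{equation}
\begin{equation}\label{G3}
\begin{split}
\Gamma_3[g]={}&\big(G_2(t_3-2)-G_2(t_2)\big)-\big(G_2(t_3-t_1)-G_2(t_2-t_1+2)\big)\\
&+\big(G_2(t_3-t_2+2)-G_2(4)\big)-\big(G_2(t_1-t_2+t_3)-G_2(t_1+2)\big).
\end{split}
\end{equation}
Formula (\ref{G2}) gives the quadratic term known from \cite{DB1,DB3}:
\begin{equation}\label{F2}
F_2=P-H,\qquad P(f,h)(x)=\Omega_f(x-1)U_h(x+1),\qquad H(f,h)={\bf 1}_{x>3}\,(f\star U_h).
\end{equation}
If $V$ has compact support, then $H(V',h)={\bf 1}_{x>3}\,(V\star h).$

The variables in (\ref{Fk}) are more than $2$ apart. Therefore,
\begin{equation}\label{aff}
F(q+p)=F(q)+F'(q)p\quad\mbox{whenever $p$ is supported in an interval of length $2.$}
\end{equation}

{\bf Lemma 2. }{\it For each $k$ and each $i\in\{1,\ldots,k\},$ the following estimates hold:
\begin{equation}\label{est}
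\|F_k(f_1,\ldots,f_k)\|_{-1}\le C\prod_{j=1}^k\|f_j\|_{-1},\qquad
\|F_k(f_1,\ldots,f_k)\|\le C\|f_i\|\prod_{j\ne i}\|f_j\|_{-1}.
\end{equation}}

{\it Proof.} Let $g$ be smooth. Where all $d_j>0,$ the function $\Gamma_k[g]$ is a linear combination of values
of $G_{k-1}$ at affine functions of $t.$ It vanishes on each face $d_j=0,$ and we extend it by zero across these
faces.

Differentiate it once in each $t_j,$ $j\in I,$ where $I$ is $\{1,\ldots,k\}$ or $\{1,\ldots,k\}\setminus\{i\}.$
A factor $\delta(d_j)$ arises only from two differentiations in $d_j,$ which use up the derivatives in both
$t_{j-1}$ and $t_j.$ Thus,
\begin{equation}\label{der}
\Big(\prod_{j\in I}\partial_{t_j}\Big)\Gamma_k[g]=\sum_J\Gamma^J\prod_{j\in J}\delta(d_j),
\end{equation}
where $J$ runs over the sets for which the pairs $\{j-1,j\},$ $j\in J,$ are disjoint subsets of $I.$ On the
corresponding face, $\Gamma^J$ is a linear combination of values of $G_{k-1-|I|+|J|}$ at affine functions of
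$t.$ For $J=\emptyset,$ these affine functions are nonconstant.

Now integrate by parts in (\ref{Fk}) with respect to $t_j,$ $j\in I,$ using the primitive $\Omega_{f_1}$ for
$j=1$ and $-U_{f_j}$ for $j>1.$ No boundary terms appear. Put $N=\|g\|_{W_2^1}$ if $|I|=k,$ and $N=\|g\|$ if
$|I|=k-1.$ Then $\|\Gamma^\emptyset\|_{L_2(T_k)}\le CN,$ and $|\Gamma^J|\le CN$ for $J\ne\emptyset.$ The
Cauchy--Schwarz inequality and duality give (\ref{est}). $\hfill\Box$

\medskip
So $F$ extends to a continuous polynomial map of $X_{-1}.$ By (\ref{rep}), the characteristic functions extend
continuously as well, and this defines the two spectra for $q\in X_{-1}.$ We call $q$ {\it regular} if $F'(q)$
is invertible.

\medskip
{\bf Corollary 1. }{\it In each of the spaces $X$ and $X_{-1},$ the regular points form an open dense set. For
$q\in X,$ regularity in $X$ and in $X_{-1}$ are equivalent. If $q\in X_{-1}$ and $F(q)\in X,$ then $q\in X.$}

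\medskip
{\it Proof.} For $q\in X,$ Lemma~2 shows that $F'(q)-{\rm id}$ is bounded from $X_{-1}$ to $X.$ Hence it is
compact in both spaces, and $F'(q)$ has the same null space in both. By continuity, it is compact in $X_{-1}$
for all $q\in X_{-1}.$ Since $F'(0)={\rm id},$ the analytic Fredholm theorem shows that $\zeta q$ is regular for
all $\zeta\in{\mathbb C}$ outside a discrete set (a standard argument, cf. \cite{MU}). This gives density, and
openness is clear.

Let $F(q)\in X.$ Write $q=q_0+u,$ where $q_0\in X$ and $\|u\|_{-1}$ is small. By Lemma~2, all terms of
$F(q_0+u)$ containing $q_0$ belong to $X.$ Thus $u+Ru\in X,$ where $Rv=\sum_kF_k(v,u,\ldots,u).$ The norm of $R$
is less than $1$ in both spaces, so $u\in X.$ $\hfill\Box$

\medskip
{\bf Corollary 2. }{\it Let $q\in X,$ and let $Y_n$ be uniformly bounded functions supported in a fixed segment
of length less than $6$ inside $(2,L).$ Suppose that $Y_n(t)$ and $Y_n(t)Y_n(t+2)$ tend weakly to zero in $X.$
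Then $F(q+Y_n')-F(q)-\Phi_n'\to0$ in $X_{-1},$ where
\begin{equation}\label{Phi}
\Phi_n(x)=Y_n(x)-{\bf 1}_{x>3}\,(Y_n\star Y_n)(x)
+\iint\limits_{t_1+2<\min\{t_2,\,x\}}Y_n(t_1)Y_n(t_2)Y_n(x-t_1+t_2)\,dt_1dt_2.
\end{equation}}

{\it Proof.} Use (\ref{der}) with $|I|=k.$ The terms $F_k(Y_n',\ldots,Y_n')$ vanish for $k\ge4.$ By (\ref{G2})
and (\ref{G3}), we have $\Gamma^\emptyset=g'(t_2-t_1+1)$ for $k=2$ and $\Gamma^\emptyset=g'(t_1-t_2+t_3)$ for
$k=3.$ Their contributions, together with $Y_n',$ give $\Phi_n'.$

The remaining terms are of two kinds. Those containing both $q$ and $Y_n'$ are bounded in $X$ by Lemma~2. Those
containing only $Y_n'$ and having $J\ne\emptyset$ are bounded on $g$ by $C\max|g|.$ Since the embedding of
$W_2^1$ into the continuous functions is compact, both kinds form precompact sequences in $X_{-1}.$

For a fixed smooth $g,$ each of these terms is a sum of integrals of fixed bounded kernels against tensor
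products. Every factor of such a product is a primitive of $q$ or $Y_n',$ or a product of two such primitives at
the points $t$ and $t+2.$ All factors are uniformly bounded, and at least one tends weakly to zero. So the terms
tend to zero weakly and, by precompactness, in norm. $\hfill\Box$
\\

{\large\bf 3. The main results}
\\

{\bf Remark 1.} For $a\ge\pi/3,$ no regular potential has a partner. Indeed, if $F(\tilde q)=F(q),$ then
$\tilde q-q$ is supported in $[3,L-1].$ Since $L\le6,$ formula (\ref{aff}) gives $F'(q)(\tilde q-q)=0.$ This
linearity already underlies \cite{DV,DB1}. By Corollary~1, the bound $\pi/3$ in the theorems below is sharp.

\medskip
For $a<\pi/3,$ we obtain partners from very large potentials whose data are close to the given ones. Let $E$ be
$X$ or $X_{-1},$ and consider the following condition.

\medskip
{\bf (A)} {\it For every $q$ in a dense subset of $E$ and every $\varepsilon>0,$ there exists $\tilde q\in E$
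such that $\|\tilde q\|_E>1/\varepsilon$ and $\|F(\tilde q)-F(q)\|_E<\varepsilon.$}

\medskip
{\bf Lemma 3. }{\it Let $O_m$ be the set of regular $q\in E$ for which $F^{-1}(F(q))$ contains at least $m$
other regular points. If {\rm(A)} holds, then every $O_m$ is open and dense in $E.$}

\medskip
{\it Proof.} By continuity, (A) holds for all $q\in E.$ The sets $O_m$ are open by the inverse function theorem,
and $O_0$ is dense by Corollary~1. It remains to show that $O_{m+1}$ is dense in $O_m.$

Let $q_0\in O_m,$ and let $q_1,\ldots,q_m$ be other regular points with the same image. Choose disjoint,
arbitrarily small neighborhoods of $q_0,\ldots,q_m,$ consisting of regular points, which $F$ maps bijectively
onto one open set $W.$ By (A), there is $\tilde q$ outside their closures with $F(\tilde q)\in W.$ After a small
perturbation, $\tilde q$ is regular. Then the preimage of $F(\tilde q)$ lying near $q_0$ belongs to $O_{m+1}.$
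$\hfill\Box$

\medskip
{\bf Theorem 1. }{\it Let $a\in(0,\pi/3).$ For every $m\in{\mathbb N},$ there is a subset of $L_2(a,\pi),$ open
and dense with respect to the norm (\ref{norm}), each element of which has at least $m$ partners in
$L_2(a,\pi).$ In the completion of $L_2(a,\pi)$ in this norm, a generic potential has infinitely many partners.}

\medskip
{\bf Theorem 2. }{\it If $a\in[2\pi/7,\pi/3),$ then a generic potential in $L_2(a,\pi)$ has infinitely many
partners. If $a\in(0,2\pi/7),$ then the same is true in the subspace of $L_2(a,\pi)$ consisting of the
potentials that vanish on $(7a/2,9a/2)\cap(a,\pi).$}

\medskip
Both theorems reduce to the next two assertions.

\medskip
{\bf Proposition 1. }{\it If $L>7,$ then {\rm(A)} holds in $X_{-1}.$}

\medskip
{\bf Proposition 2. }{\it If $6<L\le7,$ then {\rm(A)} holds both in $X$ and in $X_{-1}.$}

\medskip
{\it Proof of Theorems 1 and 2.} For any $L>6,$ apply Lemma~3 with $E=X_{-1}.$ The set $O_m\cap X$ is open and
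dense in $X$ for the norm $\|\cdot\|_{-1}.$ By Corollary~1 and Lemma~1, its elements have at least $m$ partners
in $X.$ The elements of $\bigcap_mO_m$ have infinitely many partners in $X_{-1}.$ This proves Theorem~1.

For $6<L\le7,$ Theorem~2 follows from Lemma~3 with $E=X.$ Let $L>7$ and $q=q_1+q_2,$ where $q_1\in L_2(2,7)$ and
$q_2$ vanishes for $t<9.$ By the case $L=7,$ a generic $q_1$ has infinitely many partners $\tilde q_1$ for the
interval $(0,7).$ The sine-type solutions for $q_1+q_2$ and $\tilde q_1+q_2$ have the same Cauchy data at $t=7.$
Hence they coincide on $[7,\min\{9,L\}],$ where both potentials vanish. By (\ref{2}), they then coincide on
$[7,L].$ So $\tilde q_1+q_2$ is a partner of $q.$ $\hfill\Box$

\medskip
{\it Proof of Proposition 1.} Fix $q\in X$ and $0<\tau<\min\{1/2,L-7\}.$ On $(0,\tau),$ put
$$
z(s)=\frac\pi{2\tau},\qquad v(s)=\cos\frac{\pi s}{2\tau},
$$
and extend both functions by zero. Then
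\begin{equation}\label{eig}
\int v(t)z(t+s)\,dt=v(s),\quad s>0.
\end{equation}
Let $\kappa$ be a bounded function supported in $[0,\tau],$ and let $K>1.$ For $n\in2\pi{\mathbb N},$ define
$$
Y_n(x)=\left\{\begin{array}{cl}
Kv(x-3)\sin nx, & x\in(3,3+\tau),\\[1mm]
\displaystyle\frac{\cos nx}2\int v(t)\kappa(t+x-5)\,dt, & x\in(5-\tau,5),\\[3mm]
-2z(x-5)\cos nx, & x\in(5,5+\tau),\\[1mm]
K^{-1}\kappa(x-7)\sin nx, & x\in(7,7+\tau),
\end{array}\right.
$$
and $Y_n=0$ elsewhere. The product $Y_n(x)Y_n(x+2)$ is a fixed bounded function times $\sin nx\cos nx.$ So
Corollary~2 applies.

We compute (\ref{Phi}) up to terms tending to zero in $X.$ By the Riemann--Lebesgue lemma and dominated
convergence, we may drop all exponentials that oscillate in the variables of integration. Thus
$\sin nt\cos n(t+s)$ is replaced by $-\frac12\sin ns,$ and $\sin nt\sin n(t+s)$ by $\frac12\cos ns.$ For
$t_1-t_2+t_3=s,$ the product $\sin nt_1\cos nt_2\sin nt_3$ is replaced by $-\frac14\cos ns.$

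Number the four pieces of $Y_n$ in the order listed. In the term $-{\bf 1}_{x>3}(Y_n\star Y_n),$ the first and
third pieces give a contribution that cancels the first piece, by (\ref{eig}). The first and fourth pieces give,
at $x=5+s,$
$$
-\frac{\cos nx}2\int v(t)\kappa(t+s)\,dt.
$$
For $s<0,$ this cancels the second piece. All other pairs give $O(1/K).$

The cubic term involves only the first, third and fourth pieces. It is supported at $x=5+s,$ $0\le s\le\tau,$
where it gives
$$
\frac{\cos nx}2\int_0^\infty\kappa(s+r)\,dr\int_0^sv(t)z(t+r)\,dt
=\frac{\cos nx}2\sin\frac{\pi s}{2\tau}\int_s^\tau\kappa(t)\,dt.
$$
The fourth piece itself is $O(1/K).$ Consequently,
\begin{equation}\label{lim}
\limsup_{n\to\infty}\|F(q+Y_n')-F(q)\|_{-1}\le\frac12\|4z+{\cal V}\kappa\|_{L_2(0,\tau)}+\frac{C_\kappa}K,
\end{equation}
where $C_\kappa$ does not depend on $K,$ and
$$
{\cal V}\kappa(s)=\int_s^\tau\Big(\cos\frac{\pi(t-s)}{2\tau}-\sin\frac{\pi s}{2\tau}\Big)\kappa(t)\,dt.
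$$

The operator ${\cal V}$ has dense range in $L_2(0,\tau).$ Indeed, differentiating the equation
${\cal V}^*f=0,$ we get
$$
\Big(1-\sin\frac{\pi t}{2\tau}\Big)f(t)=\frac\pi{2\tau}\int_0^t\sin\frac{\pi(t-s)}{2\tau}f(s)\,ds.
$$
This is a homogeneous Volterra equation of the second kind on every $(0,\tau'),$ $\tau'<\tau,$ so $f=0.$

Choosing first $\kappa$ and then $K,$ we make the right-hand side of (\ref{lim}) arbitrarily small. At the same
time, $\liminf\|Y_n'\|_{-1}\ge K\sqrt\tau/2$ is arbitrarily large. $\hfill\Box$

\medskip
{\bf Remark 2.} The function $\kappa$ can be taken real, and Corollary~1 and Lemma~3 hold over ${\mathbb R}.$
Hence, for $a<2\pi/7,$ Theorem~1 also holds for real potentials with real partners.

\medskip
For $L\le7,$ the fourth piece of $Y_n$ does not fit into the interval, and a different construction is needed.

\medskip
{\it Proof of Proposition 2.} Now only $F_2$ and $F_3$ are present. On $T_3,$ we have
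\begin{equation}\label{T3}
t_1<L-4\le3,\qquad 4<t_2<L-2\le5,\qquad t_3>6.
\end{equation}
Let $q_0\in C_0^\infty(2,L)$ vanish in the $\eta$-neighborhoods of the points $2,\,5,\,6,\,L-4,\,L-3,\,L-1,\,L$
for some $\eta\in(0,(L-6)/2),$ and let $U_{q_0}(6)\ne0.$ Such potentials are dense in both spaces. Put
$$
\alpha=\frac\eta{10},\qquad \beta=L-6-5\alpha,\qquad \gamma=\alpha+\beta,\qquad 0<\ell<\frac\alpha{20}.
$$
Then $15\alpha<\beta\le1-5\alpha.$ Fix an even function $\chi\in C_0^\infty(-1,1)$ equal to $1$ on
$[-1/2,1/2].$ It suffices to construct, for each $\ell,$ a sequence $q_n\in X$ with
\begin{equation}\label{goal}
\|q_n\|_{-1}\to\infty,\qquad \limsup_{n\to\infty}\|F(q_n)-F(q_0)\|\le C\sqrt\ell,
\end{equation}
where $C$ does not depend on $\ell.$

\smallskip
{\it Step 1. A preliminary change of the potential.} Put
$$
\psi(t)=U_{q_0}(5)\frac d{dt}\chi\Big(\frac{t-5-\alpha}\ell\Big),\qquad
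\varphi(t)=-\frac{\psi'(t+1)}{U_{q_0}(6)},\qquad q=q_0+\psi+\varphi.
$$
By (\ref{T3}), and since $q_0=0$ on $(2,2+\eta),$ the only nonlinear terms in $F(q)-F(q_0)$ are $F_2(q_0,\psi)$
and $F_2(\varphi,q_0).$ The first has norm $O(\sqrt\ell)$ by Lemma~2. For the second, we have
$P(\varphi,q_0)=-\psi,$ while two integrations by parts give $H(\varphi,q_0)=O(\ell).$ Hence,
\begin{equation}\label{step1}
\|F(q)-\varphi-F(q_0)\|\le C\sqrt\ell.
\end{equation}
The function $\varphi$ has zero integral and is supported in $\ell/2\le|t-4-\alpha|\le\ell.$ The purpose of the
change is that
\begin{equation}\label{screen}
U_q(t)=0\quad\mbox{for}\quad |t-5-\alpha|\le\ell/2.
\end{equation}

From now on, $\ell$ and $q$ are fixed. The potential $q$ still vanishes on $(L-j-\eta,L-j)$ for $j=0,1,3,4.$ Put
$c_1=U_q(L-1),$ $c_2=\Omega_q(L-4)$ and $c_3=\Omega_q(L-3).$ If $f$ is supported in $(L-2-\eta,L-2),$ then the
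restriction $t_1<t_2-2$ in $F_3(q,f,h)$ can be replaced by $t_1<L-4.$ Comparing (\ref{G3}) with (\ref{G2}), we
obtain for such $f$
\begin{equation}\label{F3}
F_3(q,f,h)(x)=\int_2^{L-4}q(t)\Big(\int_{x+1}^{x+t-1}P(f,h)(s)\,ds-\int_{x-t+1}^{x-1}H(f,h)(s)\,ds\Big)dt.
\end{equation}

{\it Step 2. Wave packets.} The functions below depend on $n\to\infty,$ and their norms are bounded by powers of
$n.$ We write $f\approx h$ if $\|f-h\|=O(n^{-M})$ for every $M.$ Since $F$ is a continuous polynomial, such
errors can be discarded, even after multiplication by a power of $n.$

A {\it packet} of frequency $m\in{\mathbb Z}$ and order $\theta\in[0,1/4]$ is a function $e^{imnt}A_n(t),$ where
the $A_n$ are smooth, are supported in a fixed compact set, and satisfy $\max|A_n^{(j)}|\le C_jn^{\sigma+j\theta}$
for some $\sigma$ and all $j.$ In particular, $q$ is a packet of frequency $0.$ Take an even Schwartz function
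$\xi$ with integral $1$ whose higher moments all vanish, and put
$$
D_\theta^\pm(t)=e^{\pm int}n^\theta\xi(n^\theta t)\chi(4t/\ell).
$$
We use three facts. The first two follow by repeated integration by parts, and the third by Taylor's formula.

\smallskip
(i) If $f$ is a packet of nonzero frequency, then $U_f\approx-\Omega_f$ agrees, in the sense of $\approx,$ with a
packet of the same frequency, order and support, with $\sigma$ lowered by $1.$ We identify $U_f$ with this
packet.

(ii) If the frequencies of packets $f$ and $h$ have nonzero sum, then $f\star h\approx0$ and $H(f,h)\approx0.$

(iii) If $f$ is a packet of frequency $\mp1$ and order less than $\theta,$ then
$\int D_\theta^\pm(t)f(t+x)\,dt\approx f(x).$

\smallskip
{\it Step 3. The Hankel kernel and its eigenfunction.} Put
$$
b(t)=n^{-1}D^-_{1/8}(t-3-\beta),\quad V_1(t)=D^+_{1/8}(t-3-\alpha),\quad V_2=b',\quad V_3(t)=-c_1b(t-1),
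$$
and $p=(V_1+V_2+V_3)'.$ The packets $V_1,V_2,V_3$ have frequencies $1,-1,-1.$ They are supported within $\ell/4$
of $3+\alpha,$ $3+\beta,$ $4+\beta,$ respectively, so $p$ is supported in $(3,5).$ Further, put
$$
e_\pm(t)=D^\pm_{1/4}(t-5-\gamma),\qquad z=n^{-1}(e_-''+c_1c_2e_-)-ne_+.
$$
By (iii), $(f\star e_\pm)(x)\approx f(6+\gamma-x)$ for packets $f$ of frequency $\mp1$ and order less than $1/4.$
Since $V_1(6+\gamma-x)=nb(x),$ this and (ii) give
$$
V_1\star z\approx b''+c_1c_2b,\qquad V_2\star z\approx V_1'.
$$
The supports show that $P(p,z)\approx0$ and $H(V_3',z)=0.$ Using also (\ref{F2}), (\ref{screen}) and (ii), we
get
$$
F_2(p,z)\approx-V_1'-V_2'-c_1c_2b,\qquad F_2(p,q)\approx c_1V_2(x-1)=-V_3',\qquad F_2(q,p)\approx c_1c_2b.
$$
The cubic terms of $F'(q+z)p$ vanish by (\ref{T3}), because $q=0$ on $(L-\eta,L).$ Thus,
\begin{equation}\label{ker}
F'(q+z)p\approx0.
\end{equation}

{\it Step 4. Removing $z$ and $\varphi$ from the data.} We replace them by packets of order $0,$ which will be
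cancelled in Step~5. Introduce two packets of frequency $-1$ and order $0,$
$$
w_0(t)=n^3e^{-int}\chi\Big(\frac{t-3-\alpha}{10\ell}\Big),\qquad
w_1(t)=n^3e^{-int}\chi\Big(\frac{t-4-\gamma}\ell\Big),
$$
and define $h_0,$ $h_1$ and $y$ by
$$
U_{h_0}(x+1)=-n^{-3}e^{in(x-1)}\varphi(x),\quad U_{h_1}(x+1)=-n^{-3}e^{in(x-1)}z(x),\quad
y(x)=(c_2-c_3)U_z(x+1).
$$
Then $h_0$ is a packet of frequency $1$ supported in $\ell/2\le|t-5-\alpha|\le\ell.$ The function $h_1$ is a sum
of packets of frequencies $0$ and $2$ supported within $\ell/4$ of $6+\gamma.$ The packets forming $z$ have
$\sigma=5/4,$ so $\|h_0\|,$ $\|h_1\|$ and $\|y\|_{-1}$ tend to zero. Put
$$
r=z+y+w_0'+w_1'+h_0+h_1.
$$

Consider the nonlinear terms in $F(q+r)-F(q).$ Those containing none of $z,$ $w_0',$ $w_1'$ tend to zero in $X$
by Lemma~2 (note that $F_2(y,y)\approx0$ by the size of the support of $y$). Among the others, the supports,
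(\ref{T3}) and the equality $q=0$ on $(L-\eta,L)$ leave only the eight listed below. We evaluate them by
(\ref{F2}), (\ref{F3}) and (i)--(iii):
$$
\begin{array}{ll}
F_2(q,z)\approx c_3U_z(x+1), & F_2(w_0',q)\approx w_0(x-1)U_q(x+1),\\[1mm]
F_2(q,w_1')\approx-c_2w_1(x+1), & F_2(w_0',z)\approx nw_0(6+\gamma-x),\\[1mm]
F_2(w_1',h_1)\approx-z, & F_2(w_0',h_0)=-\varphi-H(w_0',h_0),\\[1mm]
F_3(q,w_1',h_1)\approx-c_2U_z(x+1),\qquad & F_2(w_0',h_1)\approx0.
\end{array}
$$
Here
$$
H(w_0',h_0)(x)={\bf 1}_{x>3}\,\frac d{dx}\Big(e^{in(x-3)}\int\chi\Big(\frac{t-3-\alpha}{10\ell}\Big)
\varphi(t+x-2)\,dt\Big).
$$
The integral vanishes for $|x-3|\ge11\ell,$ and it equals $\int\varphi=0$ for $|x-3|\le4\ell.$ So $H(w_0',h_0)$
is a packet of frequency $1$ and order $0$ supported in $[3+4\ell,3+11\ell].$

Adding the linear term $r,$ we see that $z$ and $y$ cancel. Thus, in $X,$
\begin{equation}\label{data}
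F(q+r)=F(q)-\varphi+g_-+g_++o(1),
\end{equation}
where
$$
g_-(x)=w_0'(x)+w_1'(x)-c_2w_1(x+1)+w_0(x-1)U_q(x+1),
$$
$$
g_+(x)=nw_0(6+\gamma-x)-H(w_0',h_0)(x).
$$
These are packets of order $0$ and of frequencies $-1$ and $1.$ The first is supported within $10\ell$ of the
points $3+\alpha,$ $4+\alpha,$ $3+\gamma,$ $4+\gamma.$ The second is supported in $[3+4\ell,3+11\ell]$ and
within $10\ell$ of $3+\beta.$

Next we check that (\ref{ker}) survives. The functions $y,$ $w_0',$ $w_1'$ and $p$ are all supported in $(3,5),$
so the first three do not enter $F'(q+r)p.$ By (\ref{T3}), adding to the potential a function $h$ supported in
$(5,L)$ changes $F'(\cdot)p$ by
\begin{equation}\label{add}
F_2(p,h)+F_3(q,V_3',h).
\end{equation}
Note that
\begin{equation}\label{loc}
P(V_j',h)\approx0,\;\; j=1,2,3,\quad\mbox{if $U_h\approx0$ within $\ell/4$ of $5+\alpha,$ $5+\beta,$ $6+\beta.$}
\end{equation}
This applies to $h_0$ and $h_1.$ By (ii), $H(V_j',h_1)\approx0$ for all $j,$ and $H(V_1',h_0)\approx0.$ Also
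$H(V_2',h_0)=H(V_3',h_0)=0,$ because the support of $h_0$ lies to the left of $5+\beta-\ell/4.$ In view of
(\ref{F3}), expression (\ref{add}) is $\approx0$ for $h=h_0+h_1.$ Hence,
\begin{equation}\label{ker2}
F'(q+r)p\approx0.
\end{equation}

{\it Step 5. Removing $g_\pm.$} Put
$$
h_-(t)=g_-(t-2-\alpha),\qquad h_+(t)=nU_{g_+}(t-2-\beta),\qquad h=h_-+h_+.
$$
The packet $h_-$ is supported within $10\ell$ of $5+2\alpha,$ $6+2\alpha,$ $5+\gamma+\alpha,$
$6+\gamma+\alpha.$ The packet $h_+$ is supported in $[5+\beta+4\ell,5+\beta+11\ell]$ and within $10\ell$ of
$5+2\beta.$ By the choice of $\alpha,$ $\beta$ and $\ell,$ these sets lie in $(5,L),$ and (\ref{loc}) applies to
$h.$

The support of $h_+$ lies to the left of $6+\beta-\ell/4,$ so $H(V_3',h_+)=0.$ By (ii), the terms
$H(V_1',h_+),$ $H(V_2',h_-)$ and $H(V_3',h_-)$ are $\approx0.$ By (iii),
$$
V_1\star h_-\approx g_-,\qquad V_2\star h_+=-b\star h_+'\approx g_+.
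$$
Together with (\ref{F3}), this gives
\begin{equation}\label{ctrl}
F_2(p,h)+F_3(q,V_3',h)\approx-g_--g_+.
\end{equation}

Finally, put $q_n=q+r+n^{-M}h+n^Mp.$ The functions $r,$ $h$ and $p$ do not depend on $M.$ So we can fix $M$ so
large that $F(q+r+n^{-M}h)-F(q+r)\to0$ in $X$ and $\|q_n\|_{-1}\to\infty.$ By (\ref{aff}) and (\ref{add}),
$$
F(q_n)\approx F(q+r+n^{-M}h)+n^MF'(q+r)p+F_2(p,h)+F_3(q,V_3',h).
$$
By (\ref{data}), (\ref{ker2}) and (\ref{ctrl}), this tends to $F(q)-\varphi$ in $X.$ Now (\ref{step1}) yields
(\ref{goal}). $\hfill\Box$

\begin{thebibliography}{99}

\bibitem{B} Borg G. {\it Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946)
1--96.

\bibitem{HM} Hryniv R.O. and Mykytyuk Ya.V. {\it Inverse spectral problems for Sturm--Liouville operators with
singular potentials, II. Reconstruction by two spectra}, arXiv:math/0301193.

\bibitem{BY} Buterin S.A. and Yurko V.A. {\it An inverse spectral problem for Sturm--Liouville operators with a
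large constant delay}, Anal. Math. Phys. 9 (2019) 17--27.

\bibitem{BoY} Bondarenko N. and Yurko V. {\it An inverse problem for Sturm--Liouville differential operators
with deviating argument}, Appl. Math. Lett. 83 (2018) 140--144.

\bibitem{FY} Freiling G. and Yurko V.A. {\it Inverse problems for Sturm--Liouville differential operators with a
constant delay}, Appl. Math. Lett. 25 (2012) 1999--2004.

\bibitem{DB1} Djuri\'c N. and Buterin S. {\it On an open question in recovering Sturm--Liouville-type operators
with delay}, Appl. Math. Lett. 113 (2021) 106862; arXiv:2009.02636.

\bibitem{DB3} Djuri\'c N. and Buterin S. {\it Iso-bispectral potentials for Sturm--Liouville-type operators with
small delay}, Nonlinear Anal. Real World Appl. 63 (2022) 103390; arXiv:2102.08149.

\bibitem{DB2} Djuri\'c N. and Buterin S. {\it On non-uniqueness of recovering Sturm--Liouville operators with
delay}, Commun. Nonlinear Sci. Numer. Simul. 102 (2021) 105900; arXiv:2101.08557.

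\bibitem{DVo} Djuri\'c N. and Vojvodi\'c B. {\it Inverse problem for Dirac operators with a small delay},
arXiv:2408.01229.

\bibitem{MU} Melrose R. and Uhlmann G. {\it Generalized backscattering and the Lax--Phillips transform},
arXiv:0712.4236.

\bibitem{DV} Djuri\'c N. and Vladi\v{c}i\'c V. {\it Incomplete inverse problem for Sturm--Liouville type
differential equation with constant delay}, Results Math. 74 (2019) 161.

\end{thebibliography}

\end{document}
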